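# A transcendence theorem for domino tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(x,y,w)$ be the free energy of domino tilings of the cubic lattice, with weights $x$ and $y$ in two directions and alternating weights $1,w$ in the third. Let $g(x,y,w)$ be the monomer-dimer free energy. When $y=0$, Kasteleyn's method expresses $f$ as a double integral. We show that no formula of this kind exists in general: on a dense set of explicit rays, such as $(s,3s,9s)$, neither $f$ nor $g$ satisfies any algebraic differential equation. For tilings of 2-by-$m$-by-$n$ boxes, and for monomer-dimer coverings of the square lattice, we prove the same on every rational line of weights except the lines $y=2^jx$ ($j\in\mathbb Z$). In these two cases we also rule out all algebraic partial differential equations.

## 1. Introduction

The domino tilings of a 2-by-$n$ strip are counted by Fibonacci numbers, whose growth rate is the golden ratio. Stand many such strips side by side to form a slab two cells thick, and allow dominos that join neighboring strips, with weight $y$ each. The growth rate per strip becomes a power series in $y$ with coefficients in $\mathbb Q(\sqrt5)$. The prime 11 first enters its denominators at $y^{10}$, the prime 29 at $y^{14}$, and the prime 199 at $y^{22}$. These are Lucas numbers. They signal a general obstruction to solving dimer problems outside the plane.

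A domino is a 1-by-1-by-2 block. Give it weight $x$ or $y$ if it is parallel to the first or second axis. If it is parallel to the third axis, give it weight 1 when it occupies heights $2j-1$ and $2j$, and weight $w$ otherwise. The weight of a tiling is the product of the weights of its dominos. Let $Z$ be the total weight of the tilings of an $n$-by-$m$-by-$2k$ box, and put
$$f(x,y,w)=\lim \frac{\log Z}{2kmn}.$$
Since $Z$ is supermultiplicative in each of $k,m,n$, the limit exists, and these three numbers may tend to infinity in any order. The function $f(x,y,0)$ describes boxes of thickness 2, with one weight for each direction.

Define $g(x,y,w)$ in the same way for monomer-dimer coverings. Here uncovered cells are allowed, with weight 1, and every domino parallel to the third axis has weight $w$. Thus $g(x,y,0)$ is the monomer-dimer free energy of the square lattice.

When $y=0$ the tiling problem is planar, and the method of Kasteleyn [Ka] and Temperley and Fisher [TF] gives
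$$f(x,0,w)=\frac1{16\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\left(1+w^2+2w\cos\phi+4x^2\sin^2\theta\right)d\theta\,d\phi .$$
Stanley [St] derived a reciprocity law for rectangles from the planar formulas. Propp [Pr] showed that reciprocity survives in three dimensions, where those formulas are unavailable. One would like to know whether such formulas can exist there at all.

A function $Y(s)$ is *differentially algebraic* if $P(s,Y,Y',\dots,Y^{(N)})=0$ for some nonzero complex polynomial $P$, and *differentially transcendental* otherwise. The first class contains the elementary, elliptic and Painlevé functions. It is closed under arithmetic, composition, inversion and integration. It also contains the D-finite functions, that is, the solutions of linear equations with polynomial coefficients. By [Li], these include the integral over any torus of the logarithm of a positive trigonometric polynomial depending polynomially on $s$.

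In the following statements $F$ is either $f$ or $g$.

**Theorem 1.** *Let $a,b>0$ and $c\ge0$ be algebraic numbers. Suppose that for some odd prime $p$, some $p$-adic absolute value on $\mathbb Q(a,b,c)$ satisfies $|a|>|b|>|c|$. Then $s\mapsto F(as,bs,cs)$ is differentially transcendental.*

Examples are $(a,b,c)=(1,3,9)$ and $(2,3,0)$. The rays covered by the theorem are dense in the positive octant.

**Theorem 2.** *The restriction of $F(x,y,0)$ to a line meeting the open positive quadrant is differentially transcendental, with the following possible exception: the line passes through the origin, and its slope is an algebraic number all of whose $p$-adic absolute values equal 1 for odd $p$.*

The only rational lines left out are $y=2^jx$ with $j\in\mathbb Z$. These include the isotropic line, which remains open.

**Theorem 3.** *The function $F(x,y,0)$ and all its partial derivatives are algebraically independent over $\mathbb C(x,y)$.*

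We will show that $F$ is analytic near the positive $x$-axis, and by symmetry near the positive $y$-axis. The theorems refer to $F$ in these regions, for instance to small $s>0$ in Theorem 1. They then hold wherever analytic continuation leads. For $g$, this includes the whole of each ray [HL].

Jerrum [Je] proved that counting monomer-dimer coverings of general planar graphs is hard, but this does not rule out a formula for one particular lattice. Guttmann and Enting [GE] proposed testing for such a formula by looking for more and more poles in the coefficients of an anisotropic series. Rechnitzer [Re] made their test rigorous for self-avoiding polygons, and [BGOR] relates such series to reciprocity.

The closest earlier work concerns the Ising model. Tu [Tu] uses cyclotomic resonances to show that the three-dimensional free energy is generically not D-finite; Section 4 plays the corresponding role for dimers. Li, Li, Qi and Sun [LLQS] prove differential transcendence for the anisotropic model, including at transcendental values of a fixed parameter. Luo and Tian [LT] treat the model in a magnetic field, and reach specific fields by measuring droplet weights in other absolute values.

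Theorem 1 has no generic parameter. Moreover, for integer $a,b,c$ the series $e^{2F(as,bs,cs)}$ has integer coefficients and a positive radius of convergence, so neither the size nor the denominators of its coefficients can give an obstruction. We will find one instead in its reductions modulo powers of $p$.

## 2. Strands

Cut the box into *strands* parallel to the first axis. For dominos a strand is a 2-by-$n$ strip at heights $2j-1$ and $2j$, and we put $h=2$. For monomer-dimer coverings it is a single row of cells, and we put $h=1$. The strands are the vertices of a rectangular grid graph $G$. We give each edge $e$ of $G$ its own weight $t_e$, to be set equal to $y$ or $w$ later. A domino joining two strands will be called a *bond*.

Now cut the box into $n$ slices perpendicular to the strands, and look at the $h$ cells of one strand in one slice. Let $B$ be the set of those cells covered by bonds. Let $S$ and $S'$ be the sets covered by dominos that extend into the two neighboring slices. Sharing each weight $x$ between two slices, we get the local weight
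$$P_B(S,S')=x^{(|S|+|S'|)/2}$$
if $B,S,S'$ are disjoint and their union is either empty or full, and $P_B(S,S')=0$ otherwise. The transfer matrix is the symmetric matrix
$$T=\sum_M t^M\bigotimes_{v\in G}P_{B_v(M)},$$
where $M$ runs over the sets of disjoint bonds in one slice. The total weight $Z$ is the diagonal entry of $T^n$ at the all-empty state.

For $h=2$ and $x=1$, the matrix $P_\emptyset$ is the 4-by-4 matrix of [Pr]. In general, put
$$x^{h/2}=\frac{u}{1-u^2},\qquad \mu=\frac1{1-u^2},\qquad q=-u^2,$$
so that $x>0$ corresponds to $0<u<1$. Then $P_\emptyset/\mu$ has the orthonormal eigenvectors
$$v_0=\frac{[\emptyset]+u[\text{full}]}{\sqrt{1+u^2}},\qquad v_1=\frac{-u[\emptyset]+[\text{full}]}{\sqrt{1+u^2}},$$
with eigenvalues $1$ and $q$. For dominos there are also two *odd* eigenvectors $v_\pm=([1]\pm[2])/\sqrt2$, with eigenvalues $\pm u$.

From now on a *state* is a tensor product of these eigenvectors. A strand is *excited* if its factor is not $v_0$, and $\Omega$ is the state with no excited strand. Put $W=T/\mu^{|G|}$. In this basis $W=D+V$, where $D$ is diagonal and $V$ is symmetric and vanishes at $t=0$.

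Write $\gamma^2=u(1-u^2)/(1+u^2)$. On the span of $v_0$ and $v_1$ we have
$$P_{\rm full}/\mu=\frac{1-u^2}{1+u^2}\begin{pmatrix}1&-u\\-u&u^2\end{pmatrix},\tag{1}$$
and $P_{\rm full}$ kills the odd vectors. For dominos with $|B|=1$, the matrix $P_B/\mu$ exchanges even and odd vectors, and its nonzero entries are $\pm\gamma/\sqrt2$ and $\pm u\gamma/\sqrt2$.

In the domino case an even number of strands in each slice have $|B|=1$. Two things follow. The entries of $W$ are polynomials in the $t_e$ over $\mathbb Z[\frac12,u,(1+u^2)^{-1}]$. Also, we may restrict $W$ to the states with an even number of odd strands, and we do so.

If a state $\sigma$ has $i$ factors $v_1$ and $2j$ odd factors, its entry in $D$ is
$$d_\sigma=\pm u^{2(i+j)},\qquad\text{with sign }(-1)^i\text{ when }j=0.\tag{2}$$

## 3. Many strands

The matrix $W$ has a unique formal eigenvalue $\lambda=\sum\lambda_\alpha t^\alpha$ and eigenvector $\psi=\sum\psi_\alpha t^\alpha$ with $\lambda_0=1$, $\psi_0=\Omega$ and $\psi(\Omega)=1$. Here $\alpha$ runs over multisets of edges of $G$. For $\alpha\neq0$ and $\sigma\ne\Omega$,
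$$\lambda_\alpha=[t^\alpha](V\psi)(\Omega),\qquad (1-d_\sigma)\,\psi_\alpha(\sigma)=[t^\alpha]\big(V\psi-(\lambda-1)\psi\big)(\sigma).\tag{3}$$
The right sides involve only coefficients of lower degree.

To compute the coefficient of $t^\alpha$ we may set $t_e=0$ for every $e$ outside $\alpha$. Then $W$ becomes a tensor product over connected components. This has three consequences:

- The vector $\psi_\alpha$ excites only strands touched by $\alpha$.
- Both $\psi_\alpha$ and $\lambda_\alpha$ factor over the components of $\alpha$.
- The coefficient $[t^\alpha]\log\lambda$ does not depend on the ambient graph, and vanishes unless $\alpha$ is connected.

Let $\lambda_{L,M}$ be the eigenvalue for the $L$-by-$M$ grid with weights $y$ and $w$. When $L,M>i+j$, the coefficient of $y^iw^j$ in $\log\lambda_{L,M}$ is a sum over translation classes of connected multisets. A class of width $L_0$ and height $M_0$ occurs $(L-L_0)(M-M_0)$ times. So $(LM)^{-1}\log\lambda_{L,M}$ converges coefficientwise to $\log\kappa$, where
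$$\kappa=\sum_{i,j}\kappa_{ij}(u)\,y^iw^j\equiv\frac{\lambda_{L+1,M+1}\,\lambda_{L,M}}{\lambda_{L+1,M}\,\lambda_{L,M+1}}\tag{4}$$
in all degrees less than $\min(L,M)$. This is the finite lattice method of [NE]. By (2), (3) and (4), each $\kappa_{ij}$ is a polynomial over $\mathbb Z[\frac12]$ divided by a product of factors $1\pm u^{2k}$.

**Lemma.** *For each $\theta\in(0,1)$ there is an $\varepsilon>0$ such that the series for $\log\kappa$ converges to an analytic function on $|u|<\theta$, $|y|,|w|<\varepsilon$. For $u>0$ and $y,w\ge0$ in this region,*
$$hF=\log\mu+\log\kappa.\tag{5}$$

*Proof.* We use the standard polymer method (see [GK]). Expand $Z_n=\Omega^TW^n\Omega$, and call a pair (strand, slice) a *site*. Each term chooses bonds in every slice and an eigenvector on every link between consecutive sites of a strand. The bonds and the excited links fall into connected components, called *polymers*. The weight of the term is the product of the weights of its polymers.

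A site that meets a bond contributes a factor bounded in terms of $\theta$. The other sites of a polymer form *runs* along the strands, and each run ends on both sides at sites that meet bonds. The eigenvector is constant along a run, and each site of the run contributes a factor of modulus at most $\theta$.

Put $\Theta=\theta^{-1/2}$, and let $|\Gamma|$ be the number of sites in the polymer $\Gamma$. We claim that if all $|t_e|<\varepsilon$ and $\varepsilon$ is small, then for every site $z$,
$$\sum_{\Gamma\ni z}|{\rm wt}(\Gamma)|\,\Theta^{|\Gamma|}\le\Theta-1.\tag{6}$$
A polymer with $m$ bonds is determined by those bonds and at most $4^{2m}$ choices of eigenvectors. Its term in (6) is at most $(C\varepsilon)^m\prod_{\rm runs}\theta^{{\rm length}/2}$.

Arrange the bonds in a rooted plane tree, in which each bond shares a site with its parent or is separated from it by a single run, possibly empty. We can do this using each run at most once, and with a root that meets $z$ or an end of the run containing $z$. There are at most $4^m$ shapes of tree. Each run supplies one factor $\theta^{{\rm length}/4}$ for the sum over the position of a child, and another for the sum over the position of the root. So the left side of (6) is at most $\sum_{m\ge1}(C'\varepsilon)^m$, where $C'$ depends only on $\theta$. This proves the claim.

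Let $Z(\Lambda)$ be the sum over families of disjoint polymers inside a set $\Lambda$ of sites. For $z\in\Lambda$,
$$Z(\Lambda)=Z(\Lambda-z)+\sum_{z\in\Gamma\subseteq\Lambda}{\rm wt}(\Gamma)\,Z(\Lambda-\Gamma).$$
We show by induction on $|\Lambda|$ that $|Z(\Lambda)/Z(\Lambda-z)-1|\le1-1/\Theta$. The inductive hypothesis gives $|Z(\Lambda-\Gamma)/Z(\Lambda-z)|\le\Theta^{|\Gamma|-1}$, and (6) completes the step. Hence $\log Z_n$ is analytic, with $|\log Z_n|\le n|G|\log\Theta$.

For fixed $G$ and very small $t$, the eigenvalue $\lambda$ is simple and dominant, so $n^{-1}\log Z_n\to\log\lambda$. By Vitali's theorem the convergence extends to the whole region. A second application of that theorem lets $G$ grow, with limit $\log\kappa$ per strand.

Finally, take nonnegative weights with $x>0$, and let $E$ be the all-empty vector. In the original basis we have $E\le C\Omega$ and $\Omega\le CTE$ entrywise, with $C$ independent of $n$. So $E^TT^nE$ and $\Omega^TT^n\Omega$ grow at the same rate, which gives (5). ∎

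## 4. Resonance

The denominators in (3) vanish at roots of unity. We must show that they do not cancel from $\kappa$, even after reduction modulo an odd prime.

Fix an odd prime $\ell$. Put $r=\ell$ for dominos and $r=2\ell-1$ for monomer-dimer coverings. Let $R$ be the ring obtained from $\mathbb Z[\frac12,u,u^{-1}]$ by inverting $1+u^{2j}$ for all $j\geq 1$, and $1-u^{2j}$ for all $j$ not divisible by $\ell$. Elements of $R$ can be evaluated at any $\zeta$ such that $\zeta^2$ has order $\ell$, in any field of characteristic other than 2.

**Proposition.** *We have $\kappa_{ij}\in R$ whenever $i+j<2r$. Moreover,*
$$\kappa_{2r,0}=\frac{\rho}{1-u^{2\ell}},$$
*where $\rho\in R$ is congruent to a unit of $R$ modulo $1-u^{2\ell}$.*

The proof occupies the rest of this section. We first reduce it to a computation on a path.

Call a state $\sigma\ne\Omega$ *resonant* if $1-d_\sigma$ is not a unit of $R$. By (2), this means that the sign is $+$ and that $\ell$ divides $i+j$. Suppose such a state has at most $r+1$ excited strands.

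- For monomer-dimer coverings $j=0$, so $i=2\ell$.
- For dominos $i+2j\le\ell+1$, so $i+j=\ell$. The case $j=0$ has the wrong sign, so $j=1$ and $i=\ell-1$.

In both cases exactly $r+1$ strands are excited, and $d_\sigma=d$, where $d=u^{4\ell}$ in the first case and $d=u^{2\ell}$ in the second. Put $\delta=1-d$. This is a unit multiple of $1-u^{2\ell}$.

A connected multiset of at most $r$ edges touches at most $r+1$ strands, with equality only for a tree having $r$ distinct edges. Induction in (3), together with factorization over components, therefore shows that all coefficients of $\lambda$ and $\psi$ of degree less than $r$ lie in $R$. It also shows that
$$\psi=\varphi+A/\delta+(\text{degree}>r).$$
Here $\varphi$ and $A$ have coefficients in $R$, and $A=\sum_\tau A_\tau t^\tau$ is a sum over trees with $r$ edges. The vector $A_\tau$ is supported on the resonant states that excite exactly the vertices of $\tau$, and on those states it equals $\delta\psi_\tau$.

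Put $\chi=\psi-\varphi$. Since $W$ is symmetric and $(W-\lambda)\psi=0$,
$$\varphi^T(W-\lambda)\varphi=\chi^T(W-\lambda)\chi=-A^TA/\delta+(\text{degree}>2r).$$
Hence, as in Wigner's rule from perturbation theory,
$$\lambda=\frac{\varphi^TW\varphi}{\varphi^T\varphi}+\frac{A^TA}{\delta}+(\text{degree}>2r).\tag{7}$$
The first term has coefficients in $R$. By (4), this proves the first claim of the Proposition.

Now set $w=0$. The only trees that remain are straight paths. There are $(L-r)M$ of them in the $L$-by-$M$ grid, and their vectors $A_\tau$ have disjoint supports. So (4) and (7) give
$$\kappa_{2r,0}-A_\tau^TA_\tau/\delta\in R\tag{8}$$
for a single straight path $\tau$.

To find $A_\tau$ modulo $\delta$, take $G=\tau$, fix $0<u<1$ and a resonant state $\sigma$, and consider
$$B(n)=[t^\tau]\;\sigma^TW^n\Omega .$$
For small $t$, all eigenvalues other than $\lambda$ stay in a disc of radius less than 1. By Cauchy's estimate,
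$$B(n)=[t^\tau]\,\frac{\lambda^n\psi(\sigma)}{\psi^T\psi}+o(1).$$
Thus $B(n)$ is a polynomial in $n$ plus $o(1)$. The constant term of this polynomial differs from $\psi_\tau(\sigma)$ by an element of $R$, because the other contributions involve only coefficients of degree less than $r$.

We can also compute $B(n)$ directly. Number the slices $1,\dots,n$, starting from the end that carries $\sigma$. The $i$th edge of $\tau$ has one bond, lying in some slice $s_i$, and the weight factors over the strands.

*Monomer-dimer coverings.* Here $\sigma=v_1\otimes\cdots\otimes v_1$. By (1), an end strand with its bond in slice $s$ contributes $-\gamma^2q^{s-1}$. An inner strand with bonds in slices $s\ge s'$ contributes $-\gamma^4u^{-1}q^{s'-1}(1-q^{s-s'})$, which correctly vanishes when $s=s'$.

*Dominos.* Each bond also has a row $k\in\{1,2\}$, which we read modulo 2. The two end strands finish in odd states. So the amplitude vanishes unless every inner strand of $\sigma$ is in state $v_1$.

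An end strand with a bond at $(s,k)$ finishes in $[s+k]$, with weight $\gamma u^{s-1}$. An inner strand with bonds at $(s,k)$ and $(s',k')$, where $s\ge s'$, contributes zero unless $s+k$ and $s'+k'$ have opposite parity. In that case it contributes $-\gamma^2q^{s'-1}u^{s-s'}$, and by (1) this holds for $s=s'$ as well.

The row of the first bond thus determines all the other rows. Since the number $\ell-1$ of inner strands is even, the two ends finish in the same row. Together they therefore finish in a multiple of
$$[1]\otimes[1]+[2]\otimes[2]=v_+\otimes v_++v_-\otimes v_-.$$
So only two resonant states contribute, and their amplitudes are equal.

In both models, then, $B(n)$ is a unit of $R$ times
$$\sum_{1\le s_1,\dots,s_r\le n}L(s_1)\,K(s_1,s_2)\cdots K(s_{r-1},s_r)\,L(s_r).\tag{9}$$
The kernel $K$ is symmetric, and for $s\ge s'$ we have
$$\begin{aligned}
L(s)&=q^s,& K(s,s')&=q^{s'}-q^s&&\text{(monomer-dimer)},\\
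L(s)&=u^s,& K(s,s')&=u^s(-u)^{s'}&&\text{(dominos)}.
\end{aligned}$$

We evaluate (9) from left to right, using the following rule. Suppose that $\beta=1$ or that $1-\beta$ is a unit of $R$. For each polynomial $Q$ over $R\otimes\mathbb Q$ there is another, $\tilde Q$, such that
$$\sum_{i\le s<j}Q(s)\beta^s=\tilde Q(i)\beta^i-\tilde Q(j)\beta^j .$$
If $Q=1$ and $\beta\ne1$, then $\tilde Q=1/(1-\beta)$.

Let $G_1=L$ and $G_{i+1}(s)=\sum_{s'=1}^nK(s,s')G_i(s')$. By a *term with base $\beta$* we mean $\beta^s$ times a polynomial over $R\otimes\mathbb Q$ in $s$, $n$ and the quantities $(\pm u^{2j})^n$ with $j\geq 1$.

For monomer-dimer coverings, we claim that for $i\le r$ the function $G_i(s)$ is $\omega_iq^{is}$ plus terms with bases $1,q,\dots,q^{i-1}$, where $\omega_1=1$. Split the sum defining $G_{i+1}$ at $s'=s$. A term with base $q^j$ leads to sums with ratios $q^j$ and $q^{j+1}$, and the rule applies because $j+1<2\ell$. The result has terms with bases $q^{j+1}$, $q$ and $1$. The two halves of the sum contribute equally to the leading coefficient, so
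$$\frac{\omega_{i+1}}{\omega_i}=\frac2{1-q^i}-\frac2{1-q^{i+1}}=\frac{2q^i(1-q)}{(1-q^i)(1-q^{i+1})}.\tag{10}$$

For dominos, we claim that for $i\le r$ the function $G_i(s)$ is $\omega_i(uq^{i-1})^s$ plus terms with bases $\pm u^{2j-1}$, $1\le j<i$. Again $\omega_1=1$. Here
$$G_{i+1}(s)=u^s\sum_{s'<s}(-u)^{s'}G_i(s')+(-u)^s\sum_{s\le s'\le n}u^{s'}G_i(s').$$
A term with base $\beta=\pm u^{2j-1}$ leads to sums with ratios $\pm u^{2j}$, and the rule applies because $j<\ell$. The result has terms with bases $q\beta$ and $\pm u$, and
$$\frac{\omega_{i+1}}{\omega_i}=-\frac1{1-q^i}+\frac1{1+q^i}=\frac{-2q^i}{1-q^{2i}}.\tag{11}$$

By (10) and (11), $\omega_r$ is a unit of $R$ in both models. In the last sum $\sum_sL(s)G_r(s)$, the leading term has ratio $d$, and the rule applies to all the others. So the constant term of the polynomial part of (9) is $\omega_rd/\delta$ plus an element of $R\otimes\mathbb Q$.

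Comparing the two computations, we see that $A_\tau(\sigma)$ differs from a unit of $R$ by an element of $R\cap\delta(R\otimes\mathbb Q)$. For the resonant states with $B(n)=0$, the entry $A_\tau(\sigma)$ itself lies in this intersection.

The intersection equals $\delta R$. Indeed, $\delta$ is a unit times the monic polynomial $1+u^2+\dots+u^{2\ell-2}$, which is prime to all the denominators. Hence $A_\tau^TA_\tau$ is congruent modulo $\delta$ to the square of a unit, or to twice such a square. By (8), the Proposition follows. ∎

For dominos with $x=1$, the number $1/u$ is the golden ratio, and $1-u^{2\ell}$ is $u^\ell$ times the $\ell$th Lucas number. Taking $\ell=5,7,11$ gives the denominators mentioned in the introduction.

## 5. Differential equations

All three proofs linearize a supposed equation, a device that goes back to Hurwitz [Hu]. Let $P$ be a nonzero polynomial in the independent variables and in some derivatives $\partial_jY$, and suppose $P(Y)=0$. Choose $P$ of least degree in the $\partial_jY$. Its partial derivatives $P_j$ with respect to these arguments then do not all vanish at $Y$.

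We will work in rings of power series with a prime element $\pi$, where the operators $\partial_j$ preserve divisibility by powers of $\pi$. Let $\pi^\nu$ be the highest power dividing every $P_j(Y)$, and let $C_j$ be the reduction of $\pi^{-\nu}P_j(Y)$ modulo $\pi$. Not all the $C_j$ are zero. If $Y\equiv H\pmod{\pi^N}$ with $N>\nu$, Taylor's formula gives
$$P(H)\equiv-\sum_jP_j(Y)\,\partial_j(Y-H)\pmod{\pi^{N+\nu+1}}.\tag{12}$$

**Proof of Theorem 1.** Rescale $s$ so that $a=1$. Then $|c|<|b|<1$. If $F$ is differentially algebraic along the ray, then by (5) so is
$$Y(u)=\sum_{i,j}b^ic^j\,x(u)^{i+j}\kappa_{ij}(u).$$
This function is analytic at $u=0$, with Taylor coefficients in $\mathbb Q(b,c)$. The condition $P(Y)=0$ is linear in the coefficients of $P$, so these too may be taken in $\mathbb Q(b,c)$.

Complete this field at the given absolute value. Let $\mathcal O$ be the ring of integers of the completion, $\pi$ a uniformizer, and $\mathbb F$ the residue field. Since $p$ is odd, each $x^{i+j}\kappa_{ij}$ lies in $\mathcal O[[u]]$, and hence so does $Y$. We use the divided derivatives
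$$\partial_j=\frac1{j!}\frac{d^j}{du^j},$$
which preserve $\mathcal O[[u]]$, and we scale $P$ so that its coefficients lie in $\mathcal O$.

Let $\ell\neq p$ be a large prime, and choose $\zeta\in\overline{\mathbb F}$ with $\zeta^2$ of order $\ell$. Let $\mathcal A\subset\mathcal O[[u]]$ be the ring of quotients of polynomials over $\mathcal O$ whose denominator has constant term 1 and, after reduction, does not vanish at $\zeta$. This ring is closed under the $\partial_j$. If one of its elements is divisible by $\pi$ in $\mathcal O[[u]]$, then so is the numerator, and the quotient by $\pi$ again lies in $\mathcal A$.

Let $H$ be the sum of the terms of $Y$ with $i+j<2r$. By the Proposition, $H\in\mathcal A$. Among the remaining terms, the factor $b^{2r}$ is strictly larger in absolute value than every other $b^ic^j$. Therefore
$$Y-H\equiv b^{2r}x^{2r}\kappa_{2r,0}\pmod{\pi b^{2r}}.$$
Let $E\in\mathbb F(u)$ be the reduction of $x^{2r}\kappa_{2r,0}$. The zeros of $1-u^{2\ell}$ are simple in characteristic $p$, so the Proposition shows that $E$ has a simple pole at $\zeta$.

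For large $\ell$ we have $Y\equiv H\pmod{\pi^{\nu+1}}$. So each $C_j$ is the reduction of $\pi^{-\nu}P_j(H)\in\mathcal A$. It is therefore a rational function, regular at $\zeta$, and by definition it does not depend on $\ell$.

Divide (12) by $b^{2r}\pi^\nu$ and reduce modulo $\pi$. Since $P(H)\in\mathcal A$, we find that $\sum_jC_j\,\partial_jE$ is regular at $\zeta$. On the other hand,
$$\partial_j(u-\zeta)^{-1}=(-1)^j(u-\zeta)^{-j-1}$$
in every characteristic, so $\partial_jE$ has a pole of order exactly $j+1$.

Let $J$ be the largest index with $C_J\ne0$. It follows that $C_J(\zeta)=0$. Different primes $\ell$ give different points $\zeta$, so the nonzero rational function $C_J$ has infinitely many zeros. This is a contradiction. ∎

**Proof of Theorem 2.** First consider a line $y=bx$ that is not exceptional. If $b$ is algebraic, apply Theorem 1, exchanging $x$ and $y$ if necessary.

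If $b$ is transcendental, the series $Y(u)$ above, with $c=0$, has coefficients in $\mathbb Q[b]$. An equation for it may be taken over $\mathbb Q[b]$ and not divisible by $b-3$. Setting $b=3$ then contradicts what we have just proved.

A line that misses the origin crosses a positive half-axis. By symmetry we may write it as $x=x_0+x_1y$ with $x_0>0$. Along the line, $u$ is a power series $u(y)$ with constant term $u_0\in(0,1)$. Its coefficients lie in
$$\mathbb Z[\tfrac12,\,u_0^{\pm1},\,(1-u_0^4)^{-1},\,x_1],$$
because $x'(u_0)$ is a unit of that ring. Suppose that
$$Y(y)=\sum_i\kappa_{i0}(u(y))\,y^i=\sum_nY_ny^n$$
satisfies an equation $P(Y)=0$.

We may assume that all the data are algebraic. To see this, take the $\mathbb Q$-algebra generated by the ring above, the coefficients of $P$, and the inverse of one nonzero coefficient. It is finitely generated, so it has a homomorphism to $\overline{\mathbb Q}$. If $u_0$ is algebraic, its image is a conjugate of $u_0$. If $u_0$ is transcendental, its image can be prescribed freely outside a finite set. Either way we can arrange that the image is not a root of unity. The homomorphism then extends to all the $Y_n$ and preserves the equation.

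So let all the data lie in a number field, with $u_0$ neither zero nor a root of unity, and choose $P$ minimal again. Apply (12) with $\pi=y$, $\partial_j=(y\,d/dy)^j$ and $H=\sum_{i<n}Y_iy^i$. For $n>\nu$ we get
$$C(n)\,Y_n=-[y^{n+\nu}]P(H),\qquad\text{where }C(n)=\sum_jC_jn^j.\tag{13}$$
Here $C$ is a nonzero polynomial.

Choose a finite set $\Sigma$ of places containing the infinite places and those above 2. Take it so large that outside $\Sigma$ the numbers $u_0$ and $1-u_0^4$ are units, while $x_1$ and the coefficients of $P$ and $C$ are integral. Put $z=u_0^2$.

If a prime $\mathfrak p\notin\Sigma$ divides $1-z^\ell$, then $z$ has order $\ell$ modulo $\mathfrak p$. By the Proposition, $Y_n$ is $\mathfrak p$-integral for $n<2r$, and $(1-z^\ell)Y_{2r}$ is a $\mathfrak p$-unit. So (13) shows that $1-z^\ell$ divides $C(2r)$ outside $\Sigma$. For large $\ell$ we have $C(2r)\ne0$, and the product formula gives
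$$\prod_{v\in\Sigma}|1-z^\ell|_v\le\prod_{v\in\Sigma}|C(2r)|_v\le\ell^{O(1)}.\tag{14}$$

We now bound the factors on the left from below as the prime $\ell$ grows.

- If $|z|_v>1$, the factor grows exponentially. By Kronecker's theorem there is such a place, and it lies in $\Sigma$.
- If $|z|_v<1$, the factor tends to 1.
- If $|z|_v=1$ and $v$ is finite, the factor equals $|1-z|_v$ for all large primes $\ell$.
- If $|z|_v=1$ and $v$ is infinite, we use Baker's theorem [Ba, Theorem 3.1]. It implies that $|1-z^\ell|\ge\ell^{-O(1)}$ for any algebraic $z$ that is not a root of unity.

So the left side of (14) grows exponentially, which is a contradiction. ∎

**Proof of Theorem 3.** By (5), $F(x,y,0)=\sum_nF_n(u)y^n$, where $hF_0=-\log(1-u^2)$ and the other $F_n$ are rational. All the $F_n$ are meromorphic in the plane slit along $(-\infty,-1]$ and $[1,\infty)$. Let $\zeta\in\mathbb C$ be such that $\zeta^2$ has order $\ell$. By the Proposition, $F_n$ is regular at $\zeta$ for $n<2r$ and has a simple pole there for $n=2r$.

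An algebraic relation among the partial derivatives can be rewritten as a nontrivial equation $P(F)=0$ in the operators $(y\,\partial/\partial y)^i(\partial/\partial u)^j$. Apply (12) with $\pi=y$ and $H=\sum_{i<n}F_iy^i$. For $n>\nu$ we get
$$\sum_{i,j}C_{ij}(u)\,n^iF_n^{(j)}(u)=-[y^{n+\nu}]P(H).\tag{15}$$

Let $J$ be the largest $j$ for which some $C_{ij}$ is nonzero, and let $I$ be the largest $i$ with $C_{iJ}\ne0$. Choose a closed disc, centered on the unit circle, on which all the $C_{ij}$ are holomorphic and $C_{IJ}$ has no zero. For large $n$, the sum $\sum_iC_{iJ}n^i$ has no zero in this disc.

For large $\ell$ the disc contains a point $\zeta$ as above. With $n=2r$, the left side of (15) has a pole of order $J+1$ at $\zeta$, while the right side is regular there. This is a contradiction. ∎

## 6. Motivation

The proof of Theorem 1 rests on treating the number 3 as small. Over the real numbers, bonds of weight $3x$ are no small perturbation of independent strands. Over the 3-adic numbers they are, and modulo each power of 3 the growth rate is a rational function of $u$. As the power increases, this rational function acquires new simple poles. A differential equation can allow that at only finitely many points.

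Reciprocity is what makes the poles easy to locate. For a strip of width 2 with $x=1$, it reflects the symmetry of the spectrum under $\lambda\mapsto-1/\lambda$. The weighted form of this symmetry makes all four normalized eigenvalues powers of $u$, up to sign. A resonance is then described by the single integer $\ell$, and the smallest configuration that produces it is a path.

The factors of 2 in (10) and (11) are the reason $p$ must be odd. They are to be expected, since modulo 2 the matchings of any graph, planar or not, are counted by a Pfaffian.

The method has limits. On the isotropic ray no weight is small in any absolute value, so we obtain nothing there. The slice $w=1$ of $f$ lies outside the range of the expansion, and we say nothing about the number $f(1,1,1)$. Nor do the theorems exclude formulas built from functions that are themselves differentially transcendental, such as general $q$-series. They do exclude any extension of Kasteleyn's integral, of the kind described in the introduction, to the weighted families $f$ and $g$.

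## References

[Ba] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[BGOR] M. Bousquet-Mélou, A. J. Guttmann, W. P. Orrick and A. Rechnitzer, Inversion relations, reciprocity and polyominoes, arXiv:math/9908123.

[GE] A. J. Guttmann and I. G. Enting, Solvability of some statistical mechanical systems, *Phys. Rev. Lett.* 76 (1996), 344–347.

[GK] C. Gruber and H. Kunz, General properties of polymer systems, *Comm. Math. Phys.* 22 (1971), 133–161.

[HL] O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, *Comm. Math. Phys.* 25 (1972), 190–232.

[Hu] A. Hurwitz, Sur le développement des fonctions satisfaisant à une équation différentielle algébrique, *Ann. Sci. École Norm. Sup.* (3) 6 (1889), 327–332.

[Je] M. Jerrum, Two-dimensional monomer-dimer systems are computationally intractable, *J. Stat. Phys.* 48 (1987), 121–134.

[Ka] P. W. Kasteleyn, The statistics of dimers on a lattice I, *Physica* 27 (1961), 1209–1225.

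[Li] L. Lipshitz, The diagonal of a D-finite power series is D-finite, *J. Algebra* 113 (1988), 373–378.

[LLQS] J. Li, Y. Li, Y. Qi and H.-Y. Sun, Differential transcendence and non-holonomicity of the three-dimensional Ising model, arXiv:2612.02396.

[LT] R. Luo and J. Tian, Droplets obstruct Onsager-type solutions of the Ising model in a magnetic field, arXiv:2610.20569; Galois conjugation, droplet growth, and the differential transcendence of the Ising model in nonzero field, arXiv:2611.08033.

[NE] T. de Neef and I. G. Enting, Series expansions from the finite lattice method, *J. Phys. A* 10 (1977), 801–805.

[Pr] J. Propp, A reciprocity theorem for domino tilings, arXiv:math/0104011.

[Re] A. Rechnitzer, Haruspicy 2: The anisotropic generating function of self-avoiding polygons is not D-finite, *J. Combin. Theory Ser. A* 113 (2006), 520–546.

[St] R. P. Stanley, On dimer coverings of rectangles of fixed width, *Discrete Appl. Math.* 12 (1985), 81–87.

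[TF] H. N. V. Temperley and M. E. Fisher, Dimer problem in statistical mechanics: an exact result, *Philos. Mag.* 6 (1961), 1061–1063.

[Tu] Z. C. Tu, Cyclotomic resonances and generic non-D-finiteness of the three-dimensional Ising model, arXiv:2611.37518.
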